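\documentclass[10pt]{article}
\usepackage[hmargin=32mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\area}{area}

\title{Computing the crosscap number of a hyperbolic knot\\
from its geometry in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crosscap number of a knot is the least genus of a non-orientable
surface that spans it. No subexponential bound is known for the existing
general algorithms, which are based on normal surfaces. We show that for
hyperbolic knots an exponential search can be avoided once the geometry is
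known. Given a diagram with $c$ crossings and treewidth $w$, together with
a bilipschitz triangulation of the thick part of the complement and its
meridians, we compute the crosscap number exactly in time $c^{O(w)}$, up to
a factor polynomial in the size of the input. This is
$2^{O(\sqrt c\log c)}$ for every diagram, and it is polynomial for closed
braids and plats on a bounded number of strands. We assume nothing about
the injectivity radius. We do not bound the cost of finding the geometry.

The proof has two main ingredients. The first is a dynamic program that
controls the topology of a normal surface with many sheets using only
$O(w)$ bits besides its coordinates. The second is that the thick part of
the complement has treewidth $O(w)$.
\end{abstract}

\section{Introduction}

Several basic invariants of knots measure the least complexity of a
surface, and most of what we know about computing them comes from Haken's
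theory of normal surfaces. The resulting algorithms are very general, but
they search among exponentially many candidates.

This paper concerns the \emph{crosscap number} $C(K)$ of a knot $K$,
introduced by Clark \cite{clark}. It is understood for certain classes,
including torus knots \cite{teragaito} and alternating knots \cite{ak}.
Burton and Ozlen \cite{bo} gave general algorithms that determine $C(K)$ to
within one, and Jaco, Rubinstein, Spreer and Tillmann \cite{jrst} removed
the ambiguity. These algorithms either list the fundamental normal surfaces
of a triangulation or solve an integer program with several variables for
each tetrahedron. We know of no subexponential bound for them, even when
the hyperbolic structure of the knot is supplied. The related problem of
finding a non-orientable surface of given genus in a 3-manifold is NP-hard
\cite{bmw}. Burton and Ozlen found that capping the normal coordinates at a
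small value makes the computation fast in practice, but the answer is then
only an upper bound.

Here we show that in a triangulation adapted to the geometry a polynomial
cap loses nothing, and that the capped problem can be solved in
subexponential time. Our input is a diagram of a hyperbolic knot with $c$
crossings and treewidth $w$, together with a \emph{thick model}. This is a
bilipschitz triangulation of the thick part of the complement, with a
meridian marked on each boundary torus. Our main result,
Theorem~\ref{t-main}, computes $C(K)$ exactly in time
\[ c^{O(w)}\,\ell^{O(1)} \ \le\ 2^{O(\sqrt c\log c)}\,\ell^{O(1)}, \]
where $\ell$ is the length of the input. Every hyperbolic knot has a thick
model, but we do not show how to find one within this time.

Our first algorithm, given in Section~\ref{s-dp}, applies to all
non-trivial knots. It solves the capped problem by dynamic programming over
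a tree decomposition. This technique is well established for structures
that carry a bounded amount of data in each simplex \cite{bbnv,bd}, and it
gives a subexponential algorithm for the HOMFLY-PT polynomial
\cite{homfly}. Normal surfaces pose a different problem. We must exclude
sphere components and detect non-orientability, yet the surface may cross a
separator in so many curves that we cannot afford to record how they are
connected. In Section~\ref{s-filled} we prove that, for a well-chosen
surface, any four or more parallel curves bound discs on the same side. As
a result a constant number of bits suffices for each family of parallel
curves.

Our second algorithm, given in Section~\ref{s-geom}, runs the first on a
triangulation built from the thick model. The polynomial cap comes from the
area bound for minimal surfaces. Lackenby and Tsvietkova \cite{lt} use area
in the same way to count $\pi_1$-injective surfaces. The running time
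depends on showing that the thick model has treewidth $O(w)$, however
distorted the diagram may be relative to the geometry. The closest earlier
result that we know is that of Maria and Purcell \cite{mp}, who bound
treewidth by volume. In our setting volume gives only $O(c)$.
Section~\ref{s-disc} discusses what remains open.

\section{Preliminaries}

We collect here the facts that we need about spanning surfaces, surfaces in
solid tori, and treewidth. For normal surfaces see \cite{matveev}. As in
\cite{bo}, triangulations need not be simplicial unless we say so.
Throughout, $K\subset S^3$ is a non-trivial knot.

A \emph{spanning surface} is a compact connected embedded surface with
boundary $K$. Let $\chi^*$ be the largest Euler characteristic of a
spanning surface, and call the spanning surfaces that attain it
\emph{optimal}. If $K$ has a diagram with $c$ crossings then Seifert's
algorithm gives $1-\chi^*\le c$. If some optimal surface is non-orientable,
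we call the non-orientable optimal surfaces \emph{preferred}. Otherwise we
call all optimal surfaces preferred. Since a crosscap can be added to any
surface, every spanning surface $S$ satisfies
\begin{equation}\label{e-bound}
C(K)\le\begin{cases}1-\chi(S)&\text{if $S$ is non-orientable,}\\
2-\chi(S)&\text{if $S$ is orientable,}\end{cases}
\end{equation}
and equality holds when $S$ is preferred.

We call a surface $F$ \emph{incompressible} if, for every embedded disc $D$
with $D\cap F=\partial D$, the curve $\partial D$ bounds a disc in $F$. For
one-sided surfaces this is weaker than $\pi_1$-injectivity. An optimal
surface is incompressible in $S^3\setminus K$, because compressing it and
discarding any closed component would raise its Euler characteristic. We
often use the fact that closed surfaces in $S^3$ are orientable and
separating.

Join two slopes on a torus by an edge if they have intersection number two.
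The resulting graph consists of three trees, one for each non-zero class in
$H_1(T^2;\Z_2)$. We write $d$ for distance in this graph. The following
classification is from \cite{bw,przytycki,rubinstein}; see also
\cite[Section~3]{dw}.

\begin{theorem}[Bredon and Wood, Rubinstein, Przytycki]\label{t-torus}
Let $F$ be a properly embedded incompressible surface without closed
components in a solid torus or in $T^2\times I$. Each component of $F$ is a
disc, a boundary-parallel annulus, or a \emph{core surface} of the
following kind.
\begin{enumerate}[(i)]
\item In a solid torus with meridian $\mu$, a core surface is
non-orientable, has one boundary curve of some slope $s\ne\mu$, and has
Euler characteristic $1-d(s,\mu)$. There is at most one in $F$.
\item In $T^2\times I$, a core surface has one boundary curve on each side,
of slopes $s$ and $s'$, and has Euler characteristic $-d(s,s')$. It is an
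annulus if $s=s'$ and is non-orientable otherwise.
\end{enumerate}
Core surfaces exist whenever these distances are finite, and $d$ can be
computed in polynomial time using continued fractions.
\end{theorem}

A \emph{decomposition tree} for a graph $G$ is a rooted binary tree whose
leaves are the nodes of $G$. For a node $v$ of the tree, $X_v$ denotes the
set of leaves below $v$. For a set $X$ of nodes of $G$, $\delta X$ denotes
the set of arcs with exactly one end in $X$. The \emph{width} of the tree
is $\max_v|\delta X_v|$. We use three standard facts.
\begin{itemize}
\item For graphs of bounded degree, the least width is within a constant
factor of the treewidth \cite{bienstock}. If the treewidth is $k\ge1$ then
a tree of width $O(k)$ can be found in time $2^{O(k)}|G|^{O(1)}$
\cite{bodlaender}.
\item Suppose that for every set $Y$ of nodes there is a set $Z$ of at most
$k$ nodes such that no component of $G-Z$ contains more than half of $Y$.
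Then $G$ has treewidth $O(k)$ \cite{reed}.
\item A planar graph with $c$ nodes has treewidth $O(\sqrt c)$
\cite{lipton}.
\end{itemize}
The treewidth of a knot diagram is that of its underlying 4-valent graph.
The treewidth of a triangulation is that of its dual graph.

\section{Filled triangulations}\label{s-filled}

Theorem~\ref{t-torus} tells us how an optimal surface behaves inside a
solid torus. We therefore leave some solid tori untriangulated.

\begin{defn}
A \emph{filled triangulation} for $K$ consists of:
\begin{enumerate}[(i)]
\item disjoint solid tori $V_0,\ldots,V_r\subset S^3$, where $K$ is the
core of $V_0$;
\item a triangulation of the closure of $S^3\setminus\bigcup V_i$ in which
each boundary torus has two triangles, and hence one vertex.
\end{enumerate}
Its \emph{cells} are the tetrahedra and the solid tori. Its dual graph has
a node for each cell and an arc for each triangular face. It is presented
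by the face gluings and the meridian slopes of the $V_i$.
\end{defn}

The \emph{weight} of a surface in general position is its number of
intersections with the edges. We call a preferred surface \emph{tight} if
it has least weight among preferred surfaces and, subject to this, meets
the open faces in the fewest components.

\begin{lemma}\label{l-normal}
A tight surface $S$ meets each tetrahedron in normal discs. It meets
$V_0\setminus K$ and each other $V_i$ in an incompressible surface.
\end{lemma}

\begin{proof}
This is the usual normalisation argument \cite{matveev}. Suppose that $D$
is an innermost disc bounded by a circle of intersection in a face, or a
compressing disc for the part of $S$ in some cell. Then $\partial D$ bounds
a disc in $S$. Replace that disc by $D$, pushed off the face in the first
case. The new surface is homeomorphic to $S$, and so is preferred. It has
no greater weight and meets the faces in fewer components, which is
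impossible. Now if an arc in a face has both ends on one side of the face,
or if a disc in a tetrahedron meets one of its edges twice, then an isotopy
reduces the weight.
\end{proof}

Let $S$ be a surface with boundary $K$ that meets each tetrahedron in
normal discs, and let $X$ be a set of cells. Let $M_X$ be the space formed
from the cells of $X$ using only the face gluings between cells of $X$. The
remaining faces, namely those in $\delta X$, fit together into a closed
orientable triangulated surface $\partial_X$. The surface $S$ meets
$\partial_X$ in disjoint normal curves, which we call the
\emph{$X$-curves}.

Two $X$-curves are \emph{adjacent} if they cobound an annulus in
$\partial_X$ made of rectangles, each lying between consecutive parallel
normal arcs. A \emph{family} is a maximal sequence of $X$-curves in which
each is adjacent to the next. No family is cyclic, since each component of
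$\partial_X$ contains a vertex. At each of its two ends, a family has an
arc that borders a region other than such a rectangle. A triangle has at
most six such sides of arcs. Therefore
\begin{equation}\label{e-families}
\text{there are at most $3|\delta X|$ families.}
\end{equation}

We push $\partial_X$ slightly into $M_X$, away from its vertices. The
$X$-curves then become disjoint two-sided curves in $S$. Each has an
\emph{inner} side, facing into $M_X$, and an \emph{outer} side. The annulus
$A$ between two adjacent curves becomes an embedded annulus that misses the
edges and satisfies $A\cap S=\partial A$. To \emph{exchange along $A$} is
to cut $S$ along $\partial A$ and insert two parallel copies of $A$. One
copy joins the inner sides and the other joins the outer sides.

The next lemma is the key to our dynamic program.

\begin{lemma}\label{l-family}
Let $S$ be tight, and let $\gamma_1,\ldots,\gamma_k$ be a family of
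$X$-curves. Then either:
\begin{enumerate}[(i)]
\item every $\gamma_i$ bounds a disc in $S$, and these discs all begin on
the inner side or all begin on the outer side; or
\item no $\gamma_i$ bounds a disc in $S$, and $k\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_i$ be the annulus between $\gamma_i$ and $\gamma_{i+1}$, and let
$S_i$ be the result of exchanging along $A_i$. This is an embedded surface
with the same boundary, Euler characteristic and weight as $S$. Before it
was pushed in, $A_i$ contained a segment of an edge joining two consecutive
points of $S$. The push sweeps out a disc between this segment and the
outer copy of $A_i$. An isotopy of $S_i$ across this disc lowers the weight
by two. Since $S$ is tight,
\begin{equation}\label{e-exchange}
\text{the component of $S_i$ containing $K$ is not preferred.}
\end{equation}

Suppose that one of $\gamma_i,\gamma_{i+1}$ bounds a disc $D\subset S$.
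Then the other bounds a disc $D'\subset S$. This is clear if it lies in
$D$. Otherwise it follows from incompressibility, using the disc
$A_i\cup D$ pushed off $S$. Suppose that $D$ and $D'$ begin on opposite
sides. If they are disjoint, the exchange caps both holes of
$S\setminus(D\cup D')$ with discs. If they are nested, say $D\subset D'$,
it caps the hole of $S\setminus D'$ with the disc $A_i\cup D$. In both
cases the component containing $K$ is homeomorphic to $S$, contradicting
\eqref{e-exchange}. So if any curve in the family bounds a disc then (i)
holds.

Assume now that no $\gamma_i$ bounds a disc, and that $k\ge4$. Cutting $S$
along the family leaves components of non-positive Euler characteristic.
Suppose that $F$ is an embedded surface with boundary $K$, assembled from
annuli and some of these components. Then the closed components of $F$ have
$\chi\le0$, and so
\begin{equation}\label{e-assemble}
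\text{the component of $F$ containing $K$ has Euler characteristic at
least $\chi(F)$.}
\end{equation}

In particular, the component of $S_i$ containing $K$ is optimal. By
\eqref{e-exchange} it is orientable and $S$ is non-orientable. The closed
components of $S_i$ are also orientable, so we may choose a transverse
orientation of $S_i$. On the inner side, the normal directions at
$\gamma_i$ and $\gamma_{i+1}$ point either towards each other or away from
each other. The same holds on the outer side. Hence the induced orientation
of $S\setminus(\gamma_i\cup\gamma_{i+1})$ reverses across both curves or
across neither. As $S$ is non-orientable, it reverses across both. Let
$\omega\in H_1(S;\Z_2)$ be the class dual to the orientation character of
$S$. We have shown that
\begin{equation}\label{e-omega}
[\gamma_i]+[\gamma_{i+1}]=\omega\ne0\qquad\text{for }1\le i<k.
\end{equation}

Fix $i\in\{1,2\}$. By \eqref{e-omega} we have
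$[\gamma_i]=[\gamma_{i+2}]$. So there is a compact subsurface $P\subset S$,
disjoint from $K$, with $\partial P=\gamma_i\cup\gamma_{i+2}$. Put
$B=A_i\cup A_{i+1}$. The interior of the annulus $B$ meets $S$ only in
$\gamma_{i+1}$. There are two cases.
\begin{itemize}
\item Suppose $\gamma_{i+1}\subset P$. Then $(S\setminus P)\cup B$ is
embedded and has Euler characteristic $\chi^*-\chi(P)$. By
\eqref{e-assemble} we have $\chi(P)\ge0$. No component of $P$ is a disc, so
all are annuli or M\"obius bands. The curve $\gamma_{i+1}$ is two-sided and
does not bound a disc, so it is parallel to a component of $\partial P$.
Then $[\gamma_{i+1}]=[\gamma_i]$, contradicting \eqref{e-omega}.

\item Suppose $\gamma_{i+1}\not\subset P$. Then $P\cup B$ is a closed
embedded surface, and so it is the boundary of a compact region
$Y\subset S^3$ that misses $K$. The surface $S$ crosses $\partial Y$
transversely along $\gamma_{i+1}$. Thus the closure of
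$S\cap\operatorname{int}Y$ is a subsurface whose boundary consists of
$\gamma_{i+1}$ and possibly $\gamma_i$, $\gamma_{i+2}$ or both. It follows
that $[\gamma_{i+1}]$ equals $0$ or $[\gamma_i]$, and by \eqref{e-omega} it
equals $0$.
\end{itemize}
Therefore $[\gamma_2]=[\gamma_3]=0$, which again contradicts
\eqref{e-omega}.
\end{proof}

We end this section by listing the ways in which a tight surface can meet
the solid tori.

\begin{defn}
Consider a normal multicurve on $\partial V_i$ with $m$ essential
components. A \emph{standard filling} is an embedded surface in $V_i$ that
caps each inessential component with a disc, and treats the essential
components in one of two ways:
\begin{enumerate}[(i)]
\item $i\ge1$, and each bounds a meridian disc; or
\item $m\le3$, two of them cobound a boundary-parallel annulus if $m\ge2$,
and the remaining one bounds a core surface if $m$ is odd.
\end{enumerate}
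For $i=0$ we require that $m$ be odd. The core surface then lies in the
copy of $T^2\times I$ obtained by drilling $K$ out of $V_0$. Its slope next
to $K$ meets the meridian once, and we extend it by an annulus to $K$. We
choose this slope to maximise the Euler characteristic.
\end{defn}

The last choice is easy to make. Take coordinates in which the meridian is
$1/0$, and let the given slope be $p/q$, where $q$ must be odd. The
integers congruent to $p$ modulo 2 form a path in the tree containing
$p/q$. The edges of this tree are non-crossing chords of the circle of
slopes. So the nearest such integer in the tree is one of the two that
enclose $p/q$. A distance of this kind also appears in \cite{jrst}.

We need only the homeomorphism type of a standard filling relative to its
boundary. For a given multicurve there are boundedly many types, and they
can be listed in time polynomial in its weight and the length of the
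meridian's coordinates.

\begin{lemma}\label{l-filling}
A tight surface $S$ meets each $V_i$ in a standard filling.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-normal} and Theorem~\ref{t-torus}. Inessential curves
bound discs, as do meridians when $i\ge1$. In the remaining cases all
essential curves but at most one are paired by annuli. The essential curves
form a single family for $X=\{V_i\}$, because an annulus between normal
curves that misses the vertex is made of rectangles.

Suppose $m\ge4$. Then some two essential curves cobound an annulus of
$S\cap V_i$, and by Lemma~\ref{l-family} they bound discs in $S$ that begin
on the same side. If the discs begin on the outer side, they form a sphere
with the annulus. If they begin on the inner side, each disc properly
contains the other. Both are impossible, so $m\le3$. Finally, the core
surface in $V_0$ has the largest possible Euler characteristic because $S$
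is optimal.
\end{proof}

\section{A dynamic programming algorithm}\label{s-dp}

Fix a filled triangulation and a decomposition tree for its dual graph.
Call an embedded surface with boundary $K$ \emph{admissible} if it is a
union of normal discs and standard fillings. It may be disconnected. We
cannot simply maximise $\chi$ over admissible surfaces, since spheres would
inflate the result. Instead we attach local data that certify the absence
of spheres and, where appropriate, non-orientability.

Let $S$ be admissible. Take the $X_v$-curves for all nodes $v$, pushing in
further for nodes lower in the tree. These curves are disjoint, and they
cut $S$ into \emph{pieces} as follows.
\begin{itemize}
\item The pieces at a leaf $v$ are the components of the part of $S$ in
$M_{X_v}$.
\item Let $v$ have children $u$ and $u'$. Take a collar on each $X_u$-curve
and each $X_{u'}$-curve, and glue their outer boundaries along the normal
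arcs in $\delta X_u\cap\delta X_{u'}$. The pieces at $v$ are the components
of the result. They depend only on the arcs in
$\delta X_u\cup\delta X_{u'}$.
\end{itemize}
Each $X_v$-curve has a piece at $v$ on its inner side and a piece at the
parent of $v$ on its outer side. Moreover $\chi(S)$ is the sum of the Euler
characteristics of the pieces. The \emph{piece graph} has a node for each
piece and an arc for each curve.

\begin{defn}
A \emph{marking} of $S$ gives each curve an \emph{arrow} pointing to one of
its sides, declares some curves to be \emph{selected}, and gives each
non-orientable piece a \emph{charge} in $\Z_2$. We require that:
\begin{enumerate}[(M1)]
\item in each family of four or more curves, the arrows all point to the
inner side or all point to the outer side, and no curve is selected;
\item each piece that does not contain $K$ has a boundary curve whose arrow
points out of it;
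\item each orientable piece has an even number of selected boundary curves.
\end{enumerate}
\end{defn}

We also assign charges to the orientable pieces. Give each $X_v$-curve a
reference orientation, by any rule that depends only on the arcs in
$\delta X_v$. Orient the piece. A selected boundary curve \emph{scores} for
the piece in two situations: the piece lies on its inner side and induces
its reference orientation, or the piece lies on its outer side and induces
the opposite orientation. The charge is the number of scoring curves modulo
2. By (M3) it does not depend on how we oriented the piece. A marking is
\emph{even} or \emph{odd} according to the sum of all charges.

Consider a selected curve between two oriented pieces. If their
orientations are compatible across the curve, it scores for both pieces or
for neither. Otherwise it scores for exactly one.

\begin{lemma}\label{l-sound}
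Let $S$ be an admissible surface with a marking, and let $S_0$ be its
component containing $K$. Then $\chi(S_0)\ge\chi(S)$. If the marking is odd
then $S_0$ is non-orientable.
\end{lemma}

\begin{proof}
The piece graph of a sphere component would be a finite tree. By (M2) each
of its nodes would have an outgoing arc, which is impossible because a tree
has fewer arcs than nodes. So every closed component has $\chi\le0$.

If $S_0$ is orientable then so is $S$. Orient all pieces compatibly. Each
selected curve then scores an even number of times, and the marking is
even.
\end{proof}

\begin{lemma}\label{l-complete}
A tight surface $S$ is admissible and has a marking. If $S$ is
non-orientable then it has an odd marking.
\end{lemma}

\begin{proof}
Admissibility follows from Lemmas~\ref{l-normal} and~\ref{l-filling}. The
piece graph is connected. Choose a spanning tree, and point its arrows
towards the piece containing $K$. Choose the other arrows arbitrarily. Then
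(M2) holds. A curve that bounds a disc in $S$ is separating, so it lies in
the spanning tree and its arrow points away from the disc. By
Lemma~\ref{l-family} the arrows satisfy (M1).

If $S$ is orientable, select no curves. If some piece is non-orientable,
select no curves and give exactly one such piece a non-zero charge. In the
remaining case $S$ is non-orientable and all pieces are orientable. Take an
orientation-reversing loop transverse to the curves, and select the curves
that it crosses an odd number of times. These are non-separating, so by
Lemma~\ref{l-family} they lie in families of at most three curves.
Condition (M3) holds because the loop leaves each piece as often as it
enters. Orient the pieces arbitrarily. The loop crosses an odd number of
times between incompatibly oriented pieces, and so the marking is odd.
\end{proof}

\begin{algorithm}\label{a-dp}
The input is a filled triangulation for $K$, a decomposition tree of width
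$t$, and an integer $W\ge1$. The output is an integer or $\infty$.
\begin{enumerate}
\item Define a \emph{state} at a node $v$ to consist of:
\begin{enumerate}[(i)]
\item a normal multicurve on $\partial_{X_v}$ with at most $W$ arcs of each
type in each face;
\item arrows and selections on its components that satisfy (M1);
\item a total charge in $\Z_2$.
\end{enumerate}
The \emph{value} of a state is the largest number offered to it below, or
$-\infty$ if none is offered.

\item For each leaf $v$, list the normal surfaces in $M_{X_v}$ with at most
$W$ discs of each type, or the standard fillings if the cell is a solid
torus. Keep those whose boundary on $\partial_{X_v}$ is as in (i). For each
way of marking the curves and pieces subject to (M1)--(M3), offer the Euler
characteristic to the resulting state.

\item Process the other nodes $v$ from the leaves upwards. Consider each
pair of states at the children that have the same arcs on the common faces,
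and construct the pieces at $v$. Consider each way of marking these pieces
and the $X_v$-curves subject to (M1)--(M3). This gives a state at $v$,
whose total charge is the sum of those of the two child states and the new
pieces. Offer it the sum of the two child values and the Euler
characteristics of the new pieces.

\item The root has two states, one for each total charge. Let their values
be $\chi_0$ (even) and $\chi_1$ (odd). Output
$\min\{2-\chi_0,\ 1-\chi_1\}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t-dp}
The output of Algorithm~\ref{a-dp} is at least $C(K)$. It equals $C(K)$ if
some preferred surface has weight at most $W$. The running time is
$(2W)^{O(t)}$ times a polynomial in the length of the input.
\end{theorem}

\begin{proof}
Each of (M1)--(M3) involves only the curves and pieces at one node and the
curves at its children. By induction up the tree, $\chi_0$ and $\chi_1$ are
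the largest Euler characteristics of admissible surfaces that obey the
bound $W$ and have an even or an odd marking respectively.
Lemma~\ref{l-sound} and \eqref{e-bound} show that the output is at least
$C(K)$.

If some preferred surface has weight at most $W$, then so does a tight
surface $S$. It therefore has at most $W$ arcs or discs of each type. By
Lemma~\ref{l-complete}, the output is at most $1-\chi(S)$ if $S$ is
non-orientable, and at most $2-\chi(S)$ otherwise. This number is $C(K)$.

By \eqref{e-families} and (M1), each node has at most
$2\,(W+1)^{3t}\,64^{3t}$ states. The pieces at a node can be built
explicitly in time polynomial in $t$, $W$ and the length of the input.
Among the charges on its non-orientable pieces only the sum matters. The
bound on the running time follows.
\end{proof}

\section{A subexponential time algorithm}\label{s-geom}

To use Theorem~\ref{t-dp} we need a triangulation in which both $t$ and $W$
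are small. A triangulation read from a diagram has small $t$, but the
general bound on $W$ is exponential \cite{bo}. In this section we show that
a triangulation adapted to the geometry has both properties.

Let $K$ be a hyperbolic knot, given by a diagram with $c$ crossings and
treewidth $w$. Give $M=S^3\setminus K$ its complete hyperbolic metric.

\begin{defn}
A \emph{thick model} for $K$ with constant $L$ consists of:
\begin{enumerate}[(i)]
\item disjoint solid tori $V_0,\ldots,V_r\subset S^3$, where $K$ is the
core of $V_0$;
\item a smooth simplicial triangulation $\tri_0$ of the closure $N$ of
$S^3\setminus\bigcup V_i$, in which each tetrahedron is parametrised by an
$L$-bilipschitz map from the regular Euclidean tetrahedron of unit side.
\end{enumerate}
It is presented by the face gluings and the meridian slopes of the $V_i$.
No metric data are needed.
\end{defn}

There is a universal $L$ for which every hyperbolic knot has a thick model.
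To see this, fix a number $\mu$ below the Margulis constant. Remove from
$M$ the cusp of the $\mu$-thin part, together with those tubes whose cores
are shorter than a much smaller constant. What remains has uniformly
bounded geometry, including along its boundary \cite{thurston}. Such a
manifold has a uniformly bilipschitz smooth triangulation \cite{bowditch};
see also \cite{breslin}.

We fix $L$ from now on, and let implied constants depend on $L$ alone. The
star of a vertex of $\tri_0$ lies in a ball of radius $L$, and each
tetrahedron has volume bounded below. Hence vertex degrees in $\tri_0$ are
bounded.

We begin with treewidth. The proof uses the straightening construction of
Gromov and Thurston \cite{thurston} to carry separators from the diagram to
the model.

\begin{lemma}\label{l-width}
The triangulation $\tri_0$ has $O(c)$ tetrahedra and treewidth $O(w)$.
\end{lemma}

\begin{proof}
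Let $H\subset M$ be a closed horocusp disjoint from $N$, and let $E$ be the
closure of $M\setminus H$. There is a triangulation $\mathcal D$ of $E$
with boundedly many tetrahedra for each crossing, in which tetrahedra that
share a face belong to equal or adjacent crossings. For example, one may
truncate and subdivide the triangulation in \cite{weeks}. Fix a
decomposition tree of width $O(w)$ for $\mathcal D$.

Replace each simplex of $\mathcal D$ by the geodesic simplex homotopic to
it relative to its vertices. This gives a map $f\colon E\to M$. Since
horoballs are convex, $f$ is homotopic to the inclusion as a map
$(E,\partial E)\to(M,H)$. So $f$ has degree one modulo 2 over $N$. A
geodesic tetrahedron has volume less than 2. Therefore $N$ has volume
$O(c)$, and $\tri_0$ has $O(c)$ tetrahedra.

For a node $v$ of the tree and a generic point $p\in N$, let
$\phi_v(p)\in\Z_2$ count the preimages of $p$ in the tetrahedra of $X_v$.
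These functions have three properties.
\begin{itemize}
\item At the root $\phi_v=1$. If $v$ has children $u,u'$ then
$\phi_v=\phi_u+\phi_{u'}$.
\item At a leaf, the set where $\phi_v=1$ has volume less than 2.
\item The function $\phi_v$ is locally constant away from the image $F_v$
of the faces in $\delta X_v$. A geodesic triangle has area less than $\pi$,
so $\area(F_v)=O(w)$.
\end{itemize}

Let $G$ be the dual graph of $\tri_0$. Let $Z_v$ be the set of tetrahedra
that meet $F_v$ in area at least $\epsilon$, for a small constant
$\epsilon$. Then $|Z_v|=O(w)$. Apply the relative isoperimetric inequality
to one tetrahedron, and to two tetrahedra that share a face. If $\epsilon$
is small enough then, in each tetrahedron outside $Z_v$, the function
$\phi_v$ takes a single value on nine tenths of the volume. Moreover this
\emph{majority value} is constant on each component of $G-Z_v$.

Let $k$ be a large constant multiple of $w$. Suppose there is a set $Y$ of
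tetrahedra such that, whenever $|Z|\le k$, some component $R(Z)$ of $G-Z$
contains more than half of $Y$. This component is unique, and
$R(Z')\subset R(Z)$ whenever $Z\subset Z'$ and $|Z'|\le k$. Let $\sigma(v)$
be the majority value of $\phi_v$ on $R(Z_v)$.

Suppose $v$ has children $u,u'$. A tetrahedron in
$R(Z_v\cup Z_u\cup Z_{u'})$ contains a point where all three functions take
their majority values. So $\sigma(v)=\sigma(u)+\sigma(u')$. Since
$\sigma=1$ at the root, some leaf $v$ has $\sigma(v)=1$. Then $\phi_v=1$ on
nine tenths of every tetrahedron of $R(Z_v)$, and so $|R(Z_v)|=O(1)$. The
set $Z'=Z_v\cup R(Z_v)$ therefore has at most $k$ elements. But $R(Z')$ is
contained in $R(Z_v)$ and disjoint from $Z'$, a contradiction. Hence no
such $Y$ exists, and $G$ has treewidth $O(k)=O(w)$.
\end{proof}

We turn now to the weight. We use the following existence theorem
\cite[Section~6]{hs}, which is a version for surfaces with boundary of the
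theorem of Meeks, Simon and Yau \cite{msy}.

\begin{theorem}[Hass and Scott, 1988]\label{t-area}
Let $E$ be a compact orientable irreducible Riemannian 3-manifold whose
boundary has non-negative mean curvature with respect to the inward normal.
Let $S\subset E$ be a connected, properly embedded, incompressible surface
with non-empty smooth boundary that is not boundary-parallel. Then $S$ is
isotopic relative to its boundary to an embedded minimal surface.
\end{theorem}

\begin{lemma}\label{l-weight}
Some preferred surface meets the edges of $\tri_0$ in $O(1-\chi^*)$ points.
\end{lemma}

\begin{proof}
Take $E$ as in the previous proof. Near $\partial E$ the metric is
$dr^2+e^{-2r}g$, where $g$ is flat. In a collar disjoint from $N$, replace
$e^{-r}$ by a positive convex function that is constant near $\partial E$.
The new metric has non-positive sectional curvature and totally geodesic
boundary.

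Take a preferred surface $S$ that meets $H$ in a collar of $K$ and meets
$\partial E$ in a geodesic. By Theorem~\ref{t-area} we may assume that
$S\cap E$ is minimal. By the Gauss equation its curvature is at most $0$
everywhere and at most $-1$ in $N$. The Gauss--Bonnet theorem gives
\[ \area(S\cap N)\le-2\pi\chi^*. \]

We convert area into weight by moving the edges at random. There are
finitely many combinatorial types of vertex star. So we can identify the
star of each vertex $x$ with a convex polyhedron in $\R^3$, by a piecewise
linear map of bounded distortion. If $x\in\partial N$, we arrange that
$\partial N$ meets the polyhedron in one face near $x$. Let $\psi_x$ be a
fixed smooth function of the barycentric coordinate of $x$, with values in
$[0,1]$. We take it to be 1 where this coordinate is at least $1/3$, and 0
where it is at most $1/4$. Choose vectors $a_x$ independently and uniformly
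from a ball of small fixed radius, or from an inward half-ball if
$x\in\partial N$. The map $p\mapsto p+\psi_x(p)a_x$ extends by the identity
to an embedding $h_x\colon N\to N$.

Let $h$ be the composition of all the $h_x$, in any order. Each point is
moved by boundedly many of these maps. So all partial compositions have
bounded distortion and move points only slightly. In particular, a
half-edge $e$ at $x$ still lies where $\psi_x=1$ when $h_x$ is applied.

Fix all the vectors except $a_x$. Then $|h(e)\cap S|$ is the number of
intersections of a translate $\alpha+a_x$ of a fixed arc $\alpha$ with a
fixed surface $\Sigma$. The length of $\alpha$ is bounded. The area of
$\Sigma$ is at most a constant times the area of the part of $S\cap N$
within a bounded distance of $x$. The area formula gives
\[ \int_{\R^3}|(\alpha+a)\cap\Sigma|\,da\ \le\
\operatorname{length}(\alpha)\,\area(\Sigma). \]
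Summing over half-edges, the expected number of intersections of $S$ with
the image of the 1-skeleton is $O(\area(S\cap N))$. These intersections are
almost surely transverse. Choose $h$ for which the number is at most its
expectation. It extends to a homeomorphism of $S^3$ that is isotopic to the
identity relative to $K$, and $h^{-1}(S)$ is the required surface.
\end{proof}

The boundary tori of $\tri_0$ may have many triangles. Our last lemma
reduces them to two without spoiling either estimate.

\begin{lemma}\label{l-collar}
From a thick model we can build in polynomial time a filled triangulation
$\tri$ with $O(c)$ cells and treewidth $O(w)$, in which some preferred
surface has weight at most $\kappa c^3$. Here $\kappa$ depends only on $L$.
\end{lemma}

\begin{proof}
We treat each boundary torus $T=\partial V_i$ in the same way. Choose a
spanning tree $\Lambda$ in its 1-skeleton. The graph dual to the remaining
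edges is a spine of the punctured torus $T\setminus\Lambda$, with degrees
at most three. Repeatedly deleting its leaves gives a subdivided theta
graph $\Theta$. Two triangles lie at the branch points of $\Theta$, and the
other triangles on $\Theta$ form three bands between them. Gluing the two
branch triangles as the bands dictate gives a one-vertex torus $\tau$.

Define $f\colon T\to\tau$ to be affine on each triangle, as follows. It is
the identity on the branch triangles, it collapses each band onto the
corresponding edge of $\tau$, and it sends each edge not crossed by
$\Theta$ to the vertex. The preimage of the vertex is a complex that
collapses to $\Lambda$, and so it has a disc neighbourhood. Thus $f$ is
obtained by continuously shrinking this complex to a point and shortening
the bands. Its mapping cylinder $C$ is therefore homeomorphic to
$T\times I$. Let $\rho\colon C\to\tau$ be the retraction.

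The cylinder $C$ has one 3-cell over each triangle of $T$. It has one
triangle or quadrilateral over each edge. Cone each quadrilateral, and then
each 3-cell, from a new vertex. We do this in a fixed way for each of the
three shapes of 3-cell. Regard $C$ as a collar of $T$ in $V_i$, shrink
$V_i$ accordingly, and carry the meridian to $\tau$ using $f$. Doing this
for every $i$ gives $\tri$, which has $O(c)$ cells.

\emph{Treewidth.} Assign each tetrahedron of a collar to the tetrahedron of
$\tri_0$ beneath it. Assign each solid torus to the tetrahedron beneath one
of its branch triangles. For a set $X$ of tetrahedra of $\tri_0$, let $X^+$
consist of $X$ and the cells assigned to it. There are two kinds of new
face in $\delta X^+$.
\begin{itemize}
\item The face lies over an edge of $\partial N$. Some face of $\delta X$
then contains this edge, so there are $O(|\delta X|)$ such faces.
\item The face belongs to a solid torus. The triangles of the corresponding
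torus $T$ then do not all lie on the same side of the cut, so there is also
a face of the first kind over $T$.
\end{itemize}
Hence $|\delta X^+|=O(|\delta X|)$. Each tetrahedron is assigned boundedly
many cells, so by Lemma~\ref{l-width} the treewidth of $\tri$ is $O(w)$.

\emph{Weight.} Start with the surface $S$ of Lemma~\ref{l-weight}, which
meets the edges of $\tri_0$ in $O(c)$ points. Root each tree $\Lambda$.
Remove the points of $S\cap\Lambda$, those furthest from the root first, by
pushing $S$ across the subtree beyond each point. Each push adds $O(c)$
intersections with edges. So $S$ now misses every $\Lambda$ and has weight
$O(c^2)$.

Choose one edge of $T$ crossed by each of the three arcs of $\Theta$. These
edges cut $T\setminus\Lambda$ into two discs, in the same pattern as the
edges of $\tau$ cut the complement of its vertex. So $S\cap T$ is isotopic
in $T\setminus\Lambda$ to $f^{-1}(\gamma)$, where $\gamma\subset\tau$ has
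weight $O(c^2)$. We may take $\gamma$ to consist of straight normal arcs
and tiny circles inside the triangles. The isotopy is supported away from
the vertices. It therefore extends to $S^3$ without changing the
intersections with edges that do not lie in $T$.

Finally, place the collar $C$ so that $S\cap C=\rho^{-1}(\gamma)$. Each
edge of $C$ projects under $\rho$ to a path with boundedly many straight
segments, and so it meets $S$ in $O(c^2)$ points. There are $O(c)$ edges in
all, so the total weight is $O(c^3)$.
\end{proof}

\begin{algorithm}\label{a-main}
The input is a $c$-crossing diagram of a hyperbolic knot $K$, together with
a thick model for $K$.
\begin{enumerate}
\item Build the filled triangulation $\tri$ of Lemma~\ref{l-collar}.
\item Find a decomposition tree for $\tri$ whose width is within a constant
factor of the least possible.
\item Run Algorithm~\ref{a-dp} with $W=\lceil\kappa c^3\rceil$, and return
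its output.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t-main}
Algorithm~\ref{a-main} outputs the crosscap number $C(K)$. It runs in time
$c^{O(w)}\ell^{O(1)}$, where $w$ is the treewidth of the diagram and $\ell$
is the length of the input. In particular, the running time is
$2^{O(\sqrt c\log c)}\ell^{O(1)}$ for every diagram, and it is polynomial
for closed braids and plats on a bounded number of strands.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-collar}, step~2 takes time $2^{O(w)}c^{O(1)}$ and gives a
tree of width $O(w)$. The same lemma gives a preferred surface of weight at
most $W$. Theorem~\ref{t-dp} now yields both correctness and the running
time. Every diagram is planar, so $w=O(\sqrt c)$. A closed braid or plat on
$b$ strands has $w=O(b)$.
\end{proof}

When the crosscap number is small, Lemma~\ref{l-weight} allows a direct
search in the spirit of \cite{lt}, whatever the treewidth.

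\begin{theorem}\label{t-fixed}
Given the input of Algorithm~\ref{a-main} and an integer $k\ge1$, we can
decide whether $C(K)\le k$ in time $c^{O(k)}\ell^{O(1)}$.
\end{theorem}

\begin{proof}
If $C(K)\le k$ then $1-\chi^*\le k$. The proof of Lemma~\ref{l-normal} does
not use the number of boundary triangles, so it applies to $\tri_0$. By
Lemma~\ref{l-weight} and the bound on degrees, some preferred surface then
meets $N$ in $O(k)$ normal discs and meets the solid tori in incompressible
surfaces.

There are $c^{O(k)}$ normal surfaces in $\tri_0$ with this many discs, and
each has $O(k)$ boundary curves. Theorem~\ref{t-torus} leaves $2^{O(k)}$
ways to complete each of them, given by the non-crossing pairings of curves
by annuli. In $V_0$ we take the core surface of largest Euler
characteristic. For each completion, find the component containing $K$ and
evaluate the bound \eqref{e-bound}. Then $C(K)\le k$ if and only if one of
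these bounds is at most $k$.
\end{proof}

\section{Discussion}\label{s-disc}

Theorem~\ref{t-main} falls short of a subexponential algorithm that starts
from the diagram alone, because the thick model is part of the input. What
it shows is that, for hyperbolic knots, finding the geometry is the only
remaining obstacle. Any subexponential construction of thick models would
give a subexponential algorithm for the crosscap number. An algorithm of
this speed for all diagrams would in particular recognise the unknot in
subexponential time; see \cite{lackenby} for recent work on that problem.

The algorithm never checks the bilipschitz condition. If it is given a
topologically correct model that fails this condition, then by
Theorem~\ref{t-dp} its output is still an upper bound for $C(K)$. The
geometry is used only to prove exactness and to bound the running time. Our
constants are large, and we have not implemented either algorithm.

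Sections~\ref{s-filled} and~\ref{s-dp} apply to every non-trivial knot. To
extend Theorem~\ref{t-main} to satellite knots, one would need comparable
bounds on weight and width in the presence of essential tori and Seifert
fibred pieces. It would also be interesting to know whether $c^{O(w)}$ can
be replaced by $f(w)\,c^{O(1)}$ for some function $f$. In our algorithm the
dependence of the exponent on $w$ comes entirely from the normal
coordinates, since the markings contribute only a factor of $2^{O(w)}$.

\end{document}
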